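\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short proof of the $\pi^2/8$ law for the ground state eigenvalue and the effective potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a 1-d Schr\"odinger operator on $(0,L)$ whose potential is nonnegative, i.i.d.\ on unit cells, and zero with positive probability. A theorem of Chenn, Wang and Zhang states that the ground state eigenvalue divided by the minimum of the effective potential tends to $\pi^2/8$ as $L\to\infty$. We give a short, self-contained proof. It treats the ground state and the landscape function together, by applying variation of constants at a maximum point. It also allows a weaker coupling constant than the original theorem.
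\end{abstract}

\tableofcontents

\section{Introduction}

The landscape function of Filoche and Mayboroda \cite{FM} is the solution $u$ of the Dirichlet problem $Hu=1$, where $H=-\Delta+V$ and $V\ge0$. Its reciprocal is called the effective potential. For Anderson type potentials in dimension $d$, the computations in \cite{ADFJM} suggest that the low eigenvalues of $H$ are about $1+d/4$ times the local minima of $1/u$. Chenn, Wang and Zhang \cite[Theorem 1]{CWZ} identified the constant for the ground state eigenvalue $\lambda_1$ on a long interval $(0,L)$. If the single-site distribution has an atom at zero, then almost surely
\begin{equation}\label{eq:law}
\lim_{L\to\infty}\frac{\lambda_1}{\min\frac1u}=\frac{\pi^2}{8}.
\end{equation}

The purpose of this paper is a simpler proof of \eqref{eq:law}. We convert $\lambda_1$ and $\max u$ into two lengths,
\begin{equation}\label{eq:radii}
r_\lambda=\frac{\pi}{2\sqrt{\lambda_1}},\qquad r_u=\sqrt{2\max u},
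\qquad\text{so that}\qquad
\frac{\lambda_1}{\min\frac1u}=\frac{\pi^2}{8}\Big(\frac{r_u}{r_\lambda}\Big)^2 .
\end{equation}
For $V=0$, both equal $L/2$. For general $V$ and either length $r$, a single ODE argument produces an interval of length almost $2r$ on which the integral of $V$ is $O(1/r)$. A union bound shows that such an interval cannot be much longer than the longest zero well. Hence $2r_\lambda$ and $2r_u$ are both asymptotic to the length of that well.

We now compare this with earlier work. The proof in \cite{CWZ} first reduces to a Bernoulli potential. It then bounds $u$ by a supersolution assembled from all the wells. The bound on $\lambda_1$ is separate, and uses a division of the wells into heavy and light ones, following Bishop and Wehr \cite{BW}. S\'anchez-Mendoza \cite{SM} proved the lattice analogue of \eqref{eq:law} at fixed coupling, also for some distributions without an atom. His eigenvalue bound rests on the Lifshitz tail theorem of Biskup and K\"onig \cite{BK}. His bound on $u$ combines a semigroup estimate with a Green function estimate in terms of weighted sums of the potential. Higher dimensions and excited states are investigated in \cite{SM} and \cite{P}. The proof below needs no reduction to the Bernoulli case, no decomposition into wells, and no Lifshitz tail, semigroup or Green function estimates.

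Our two lemmas have precedents. The weighted sums of \cite{SM} are the closest relative of our inequality \eqref{eq:weighted}. That a low eigenvalue forces a nearly empty ball goes back to Lieb \cite{L}, and in one dimension it is the idea behind Otelbaev's averaged potential (see \cite{FN}). Centering the ball at a maximum point appears in \cite{GM,RS}, and \cite[Section 3.1]{RS} discusses comparison with a cosine from that point. Our probabilistic lemma is a form of the Erd\H{o}s--R\'enyi law \cite{ER}, proved by the usual method. What we add is that one formula gives the sharp length for both $\lambda_1$ and $u$. None of the cited results is used in the proofs.

Section \ref{sec:main} states the results and Section \ref{sec:proof} proves them.

\section{Main results}\label{sec:main}

Let $\{\om_j\}_{j\in\Z}$ be independent copies of a random variable $\om$ with values in $[0,\infty)$, and put $p=\P(\om=0)$. No moment condition is imposed. Define
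\[
V_\om(x)=\om_j\quad\text{for $x$ in the cell }[j,j+1).
\]
For a positive integer $L$ and a coupling constant $k\ge0$, consider
\begin{equation}\label{eq:H}
H=-\Delta+kV_\om\quad\text{on }(0,L)
\end{equation}
with Dirichlet boundary conditions. Let $\lambda_1$ be its lowest eigenvalue and $u=H^{-1}1$ its landscape function. A \emph{zero well} is a subinterval of $[0,L)$ on which $V_\om=0$. The greatest length of a zero well is an integer, denoted by $L_{\max}$; it is $0$ if there is no zero well.

\begin{theorem}\label{thm:1}
Suppose $0<p<1$. With probability one, the following holds. For every choice of coupling constants $k=k(L)$, possibly depending on the realization, such that
\begin{equation}\label{eq:k}
kL_{\max}^2\to\infty\quad\text{as }L\to\infty,
\end{equation}
one has
\begin{equation}\label{eq:limits}
\lambda_1L_{\max}^2\to\pi^2,\qquad
\frac{\max u}{L_{\max}^2}\to\frac18,\qquad
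\frac{\lambda_1}{\min\frac1u}\to\frac{\pi^2}{8}.
\end{equation}
In particular, \eqref{eq:limits} holds if $k>0$ is fixed, or if $kL_{\max}^{1-\alpha}>C$ for some constants $C,\alpha>0$ and all large $L$.
\end{theorem}

The last sentence contains \cite[Theorem 1]{CWZ}. Condition \eqref{eq:k} is weaker than the hypothesis there: for example, it admits $k=L_{\max}^{-3/2}$.

The same argument also recovers the semi-classical limit \cite[Theorem 2]{CWZ}.

\begin{theorem}[Semi-classical limit]\label{thm:2}
Fix $L$ and a realization of the potential. As $k\to\infty$, the ratio $\lambda_1/\min\frac1u$ tends to $\pi^2/8$ if $L_{\max}\ge1$, and to $1$ if $L_{\max}=0$. These cases have probabilities $1-(1-p)^L$ and $(1-p)^L$, respectively.
\end{theorem}

We do not treat the weak disorder regime of \cite[Theorem 3]{CWZ}.

\section{Proof of the main results}\label{sec:proof}

\subsection{Preliminaries}

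Let $q\ge0$ be a bounded measurable function on $(0,L)$, such as a realization of $kV_\om$. We use the following textbook facts about the Dirichlet operator $-\Delta+q$. Its lowest eigenvalue $\lambda_1>0$ is the minimum of the Rayleigh quotient over $H^1_0(0,L)$, and has an eigenfunction $\psi\ge0$. Its landscape function satisfies $u\ge0$, by the maximum principle. Both $\psi$ and $u$ belong to $H^2(0,L)$, so they are $C^1$ with absolutely continuous derivative.

\subsection{Proof of Theorem \ref{thm:1}}

We state two lemmas, deduce the theorem, and then prove the lemmas. The first lemma is deterministic.

\begin{lemma}\label{lem:det}
Let $q$ be as above, and let $r$ be either of the lengths $r_\lambda$, $r_u$ defined by \eqref{eq:radii} for $-\Delta+q$.
\begin{enumerate}
\item[(i)] If $q$ vanishes on an interval of length $\ell$, then $2r\ge\ell$.
\item[(ii)] For every $\eps\in(0,1)$ there is an interval $J\subset[0,L]$ with
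\[
|J|=2(1-\eps)r\qquad\text{and}\qquad\int_Jq\le\frac{4}{\eps^2r}.
\]
\end{enumerate}
\end{lemma}

The second lemma does not involve the operator or the coupling constant.

\begin{lemma}\label{lem:prob}
Suppose $0<p<1$, and let $\eps\in(0,1)$. There is $\delta>0$ such that, almost surely, $L_{\max}\to\infty$ and, for all large $L$, every interval $J\subset[0,L]$ satisfies
\begin{equation}\label{eq:mass}
|J|\ge(1+\eps)L_{\max}\quad\Longrightarrow\quad\int_JV_\om\ge\delta L_{\max}.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Fix a realization for which the conclusion of Lemma \ref{lem:prob} holds for all rational $\eps\in(0,1)$. Write $\ell=L_{\max}$, and apply Lemma \ref{lem:det} with $q=kV_\om$ and either choice of $r$. Part (i) gives $2r\ge\ell$.

Fix a rational $\eps\in(0,1)$ and let $L$ be large. If $2(1-\eps)r\ge(1+\eps)\ell$, then \eqref{eq:mass} applies to the interval $J$ of part (ii), and
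\begin{equation}\label{eq:compare}
k\delta\ell\le\int_JkV_\om\le\frac{4}{\eps^2r}\le\frac{8}{\eps^2\ell}.
\end{equation}
Since $k\ell^2\to\infty$, this can happen for only finitely many $L$. Thus
\[
1\le\frac{2r}{\ell}<\frac{1+\eps}{1-\eps}\qquad\text{for all large }L.
\]
As $\eps$ is arbitrary, $2r_\lambda/\ell\to1$ and $2r_u/\ell\to1$. By \eqref{eq:radii}, this gives \eqref{eq:limits}.

Finally, $\ell\to\infty$. So \eqref{eq:k} holds for fixed $k>0$, and also when $k\ell^{1-\alpha}>C$, because then $k\ell^2>C\ell^{1+\alpha}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:det}]
\textbf{1. Proof of (i).}
Let $q=0$ on $(a,a+\ell)$. The test function $\sin(\pi(x-a)/\ell)$ on this interval, extended by zero, gives $\lambda_1\le\pi^2/\ell^2$. On the same interval $u''=-1$, so
\[
u(a+\ell/2)=\frac{u(a)+u(a+\ell)}{2}+\frac{\ell^2}{8}\ge\frac{\ell^2}{8}.
\]
These two bounds say that $2r_\lambda\ge\ell$ and $2r_u\ge\ell$.

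\medskip\noindent
\textbf{2. Proof of (ii).}
Take $f=\psi$ if $r=r_\lambda$, and $f=u$ if $r=r_u$. Let $x_0\in(0,L)$ be a point where $f$ attains its maximum, and put $w(t)=f(x_0+t)/f(x_0)$. Then $0\le w\le1$, $w(0)=1$ and $w'(0)=0$. In the two cases the equation for $w$ is, respectively,
\[
w''+\Big(\frac{\pi}{2r}\Big)^2w=q(x_0+t)\,w,
\qquad\qquad
w''+\frac{2}{r^2}=q(x_0+t)\,w .
\]
Variation of constants gives
\begin{equation}\label{eq:voc}
w(t)=g(t)+\int_0^th(t-s)\,q(x_0+s)\,w(s)\,ds,\qquad0\le t\le L-x_0,
\end{equation}
where, respectively,
\[
(g,h)=\Big(\cos\frac{\pi t}{2r},\ \frac{2r}{\pi}\sin\frac{\pi t}{2r}\Big),
\qquad\qquad
(g,h)=\Big(1-\frac{t^2}{r^2},\ t\Big).
\]
In both cases $g$ and $h$ are concave on $[0,r]$, so they lie above their chords. Hence
\[
g(t)\ge1-\frac tr\quad\text{and}\quad h(t)\ge\frac t2\qquad\text{for }0\le t\le r.
\]
The integrand in \eqref{eq:voc} is therefore nonnegative when $t\le r$, and
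\[
w(t)\ge1-\frac tr\qquad\text{for }0\le t\le\min\{r,L-x_0\}.
\]
Since $w(L-x_0)=0$, this forces $r\le L-x_0$. Now set $t=r$ in \eqref{eq:voc} and insert the lower bounds for $h$ and $w$:
\[
1\ge w(r)\ge\frac1{2r}\int_0^r(r-s)^2\,q(x_0+s)\,ds .
\]
The same argument applies to the left of $x_0$. Thus $[x_0-r,x_0+r]\subset[0,L]$, and
\begin{equation}\label{eq:weighted}
\int_{-r}^r(r-|s|)^2\,q(x_0+s)\,ds\le4r .
\end{equation}
For $|s|\le(1-\eps)r$ the weight is at least $\eps^2r^2$. This proves (ii), with $J$ centered at $x_0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:prob}]
Put $\beta=1+\eps/2$ and choose $A$ with $p^{-1}<A<p^{-\beta}$. By dominated convergence, $\E e^{-\tau\om}\to p$ as $\tau\to\infty$. So we can choose first $\tau>0$, and then $\delta>0$, such that
\[
\rho:=A\,e^{\tau\delta}\big(\E e^{-\tau\om}\big)^\beta<1 .
\]

Let $E_n$ be the event that $[0,A^n]$ contains no $n$ consecutive cells on which $V_\om=0$. This interval contains $\lfloor A^n/n\rfloor$ disjoint blocks of $n$ cells, so
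\[
\P(E_n)\le(1-p^n)^{\lfloor A^n/n\rfloor}\le\exp\big(1-(Ap)^n/n\big).
\]
Let $F_n$ be the event that $\om_j+\dots+\om_{j+\lceil\beta n\rceil-1}\le\delta n$ for some integer $0\le j<A^n$. A union bound and the exponential Markov inequality give
\[
\P(F_n)\le2A^n\,e^{\tau\delta n}\big(\E e^{-\tau\om}\big)^{\beta n}=2\rho^n .
\]
Both bounds are summable. By the Borel--Cantelli lemma, almost surely neither event occurs for large $n$.

If $E_n$ fails, then $L_{\max}\ge n$ whenever $L\ge A^n$. Hence $L_{\max}\to\infty$. Now let $L$ be large and take $n=L_{\max}+1$; the same implication shows that $L<A^n$. An interval $J\subset[0,L]$ with $|J|\ge(1+\eps)L_{\max}$ contains at least $(1+\eps)L_{\max}-2\ge\lceil\beta n\rceil$ consecutive whole cells, the first of which has index less than $A^n$. Since $F_n$ fails, $\int_JV_\om>\delta n>\delta L_{\max}$.
\end{proof}

\begin{remark}
The reduction to Bernoulli potentials in the arXiv version of \cite{CWZ} uses the following fact: if $\eta(L)\to0$, then the longest interval on which $V_\om\le\eta(L)$ has length $(1+o(1))L_{\max}$. It is inferred there from the limit $\eta\to0$ at fixed $L$. Lemma \ref{lem:prob} supplies the uniformity in $L$ that this step needs.
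\end{remark}

\subsection{Semi-classical regime: proof of Theorem \ref{thm:2}}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Write $\ell=L_{\max}$. Let $a$ be the smallest positive value of $V_\om$ on $[0,L)$, or $a=1$ if there is none.

\medskip\noindent
\textbf{Case 1: $\ell\ge1$.}
Let $\eps\in(0,1)$, and let $J\subset[0,L]$ be an interval with $|J|\ge(1+\eps)\ell$. Either $J$ contains a whole cell on which $V_\om\ge a$, or the zeros of $V_\om$ in $J$ form a single interval, of length at most $\ell$. In both situations $\int_JV_\om\ge a\eps$. So \eqref{eq:mass} holds with $\delta=a\eps/\ell$. For large $k$ the inequality \eqref{eq:compare} is impossible, and $2r_\lambda,\,2r_u\to\ell$ as in the proof of Theorem \ref{thm:1}. Now use \eqref{eq:radii}.

\medskip\noindent
\textbf{Case 2: $\ell=0$.}
Here we follow \cite{CWZ}. A sine test function on a cell where $V_\om=a$ gives $\lambda_1\le ka+\pi^2$, and the maximum principle gives $u\le1/(ka)$. Also
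\[
\int\psi=\int\psi\,Hu=\lambda_1\int\psi u\le\lambda_1\max u\int\psi .
\]
Therefore $1\le\lambda_1\max u\le1+\pi^2/(ka)$, and the ratio tends to $1$.

\medskip
Case 2 occurs exactly when $\om_0,\dots,\om_{L-1}$ are all positive, which has probability $(1-p)^L$.
\end{proof}

\end{document}
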